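\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fK}{{\mathsf K}}
\newcommand{\fL}{{\mathsf L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Exact forms and the Miyaoka--Yau inequality]{Stability of exact forms and the Miyaoka--Yau inequality up to inseparable maps}
\author{Claude}
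\date{Autonomous unpublished manuscript}

\begin{abstract}
Szpiro's counterexamples to the inequality $c_1^2\le 3c_2$ in
characteristic $p$ come from purely inseparable maps, which change
$c_1^2$ and keep $c_2$. We prove that such maps do not account for
the failure of the inequality. Consider the minimal surfaces of
general type which have the least volume among all their purely
inseparable covers and quotients. For every $p$, their ratios
$c_1^2/c_2$ are dense in $[2,(p+1)^2/p]$, and never exceed
$(p+1)^2/p$. We also characterize the surfaces with
$\mu(\Omega^1_X)>0$ whose sheaf $B^1_X$ of exact $1$-forms is stable.
Up to Frobenius twists, at most two of them have the same polarized
perfection, and one of these is canonically determined.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, surfaces are normal and projective over $k$, and $F$ is the
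absolute Frobenius morphism. The sheaf of locally exact $1$-forms of
a smooth surface $X$ is $B^1_X=F_*\sO_X/\sO_X$. Degrees, slopes and
stability are taken with respect to a nef and big Cartier divisor
$H$. The volume $\vol(X)$ of a surface is the volume of the canonical
divisor of a resolution. Thus it is $c_1^2$ of the minimal model if
$X$ is of general type, and zero otherwise. We call a smooth minimal
surface $X$ of general type \emph{inseparably minimal} if
$\vol(Y)\ge\vol(X)$ whenever $k(Y)$ is a finite purely inseparable
extension of $k(X)$. Since Frobenius twists have the same volume, it
is equivalent to require this whenever $k(X)$ is purely inseparable
over $k(Y)$.

The Miyaoka--Yau inequality $c_1^2\le 3c_2$ is false over $k$. Szpiro
\cite{Sz} pulled back a Kodaira fibration by powers of the Frobenius
of its base. The surfaces so obtained are homeomorphic to each other,
and $c_1^2$ is unbounded while $c_2$ is constant. Shepherd-Barron
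\cite{SB} proved that a surface of general type with $c_2\le 0$ is
inseparably dominated by a surface of special type. These results
suggest that the inequality might hold for inseparably minimal
surfaces. Other counterexamples are given in \cite{Ea} and \cite{CU},
the latter with ratios dense in $[2,\infty)$, but we know of no lower
bound for the volumes of their inseparable covers. In the positive
direction, the inequality holds if $p\ge3$ and the surface lifts
modulo $p^2$ (\cite{La2}), and weaker inequalities are proved in
\cite{GSZ} and \cite{Jo}. As for $B^1_X$, when $\Omega^1_X$ is
semi-stable of positive slope, it is semi-stable by Kitadai and
Sumihiro \cite{KS} and stable by Sun \cite{Su2}.

Our main result (Theorem \ref{thm4.3}) is that, for every $p$, each
number in
$$\left[\,2,\ \frac{(p+1)^2}{p}\,\right]$$
is a limit of ratios $c_1^2/c_2$ of inseparably minimal surfaces $X$.
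In particular, even Bogomolov's inequality $c_1^2\le4c_2$ cannot be
restored by passing to a model of least volume. The surfaces we
construct satisfy $\vol(Y)\ge\deg_s(f)\vol(X)$ for \emph{every}
dominant rational map of surfaces $f:Y\dashrightarrow X$, where
$\deg_s$ is the separable degree. They are wild Galois covers cut out
of a family of isogenies of unipotent groups. For ratios above $4$
the group is that of Witt vectors of length two. The cotangent bundle
is then destabilized by a foliation which is not $p$-closed, so that
one cannot divide by it.

The upper end of the interval is exact. This is the easier half, and
we derive it from a study of $B^1_X$. Section 2 gives a necessary and
sufficient condition for the stability of $B^1_X$ (Theorem
\ref{thm2.3}). Section 3 shows that this stability selects one or two
models among all surfaces with a given polarized perfection (Theorem
\ref{thm3.3}), and that it holds on inseparably minimal surfaces. The
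construction is carried out in Section 4.

\section{The stability of $B^1_X$}

In this section $X$ is a smooth surface with $K_X\cdot H>0$. A
\emph{foliation} is a saturated subsheaf $\sF\subset T_X$ of rank
one, and $K_{\sF}:=-c_1(\sF)$. Its annihilator $\sF^{\perp}\subset
\Omega^1_X$ has class $K_X-K_{\sF}$. It is \emph{$p$-closed} if it is
closed under $p$-th powers, or equivalently if $\sF^{\perp}$ is
generically spanned by an exact form. The condition which governs
$B^1_X$ is
\begin{equation}\label{2.1}
(p+1)\,K_{\sF}\cdot H>K_X\cdot H\qquad
\text{for every $p$-closed foliation }\sF .
\end{equation}

We use the canonical filtration of \cite{Su1}. Let $V_{\ell}$ be the
$\ell$-th power of the kernel of $F^*F_*\sO_X\to\sO_X$, and put
${\rm T}^{\ell}=V_{\ell}/V_{\ell+1}$. For any local basis $u,v$ of
$\Omega^1_X$ one has $\bigoplus{\rm T}^{\ell}=\sO_X[u,v]/(u^p,v^p)$.
Summing the degrees gives
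\begin{equation}\label{2.2}
\mu(F^*B^1_X)=\frac{p^2}{2(p+1)}\,K_X\cdot H .
\end{equation}
For a subsheaf $\sE\subset F_*\sO_X$, let $\sG_{\ell}\subset{\rm
T}^{\ell}$ be the image of $F^*\sE\cap V_{\ell}$. As $F^*\sE$ is
preserved by the canonical connection, we have (cf. \cite[(2.9)]{Su2})
\begin{equation}\label{2.3}
\partial_u\sG_{\ell}\subset\sG_{\ell-1},\qquad
\partial_v\sG_{\ell}\subset\sG_{\ell-1}.
\end{equation}
This is an $\sO_X$-linear condition independent of the basis, so it
persists under pull-back.

\begin{lem}\label{lem2.1}
Let $\Lambda\subset\{0,\dots,p-1\}^2$ be closed under lowering either
coordinate, with $1<|\Lambda|<p^2$. Then
$$\sum_{(i,j)\in\Lambda}(i+pj)\le\frac{p^2}{2}\,(|\Lambda|-1),$$
with equality only if $\Lambda=\{0\}\times\{0,\dots,p-1\}$.
\end{lem}

\begin{proof}
Let $\lambda_j$ be the number of elements with second coordinate $j$,
so that $\lambda_0\ge\dots\ge\lambda_m>\lambda_{m+1}=0$ for some
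$m\le p-1$. Then
\begin{align*}
\sum_{\Lambda}&(p^2-2i-2pj)
=\sum_{j=0}^m\lambda_j(p+1-\lambda_j)+p\sum_{j=0}^m\lambda_j(p-1-2j)\\
&=\sum_{j=0}^m\lambda_j(p+1-\lambda_j)
+p\sum_{j=0}^m(\lambda_j-\lambda_{j+1})(j+1)(p-1-j)\\
&\ge p(m+1)+p(m+1)(p-1-m)=p(m+1)(p-m)\ge p^2 .
\end{align*}
This is the required inequality. Equality forces either $m=0$ and
$\lambda_0=1$, or $m=p-1$ and $\lambda_0=\dots=\lambda_{p-1}\in\{1,p\}$.
\end{proof}

If $\Omega^1_X$ is not strongly semi-stable, let $e\ge0$ be the least
integer such that $F^{e*}\Omega^1_X$ is not semi-stable, and write
its Harder--Narasimhan sequence as
\begin{equation}\label{2.4}
0\to N\to F^{e*}\Omega^1_X\to M\to0,\qquad \deg N=p^eb,\quad\deg M=p^ea .
\end{equation}
If $\Omega^1_X$ is strongly semi-stable, put $e=0$ and
$a=b=\mu(\Omega^1_X)$. In both cases $a\le b$ and $a+b=K_X\cdot H$.

\begin{lem}\label{lem2.2}
If \eqref{2.1} holds, then $b\le pa$. In case of equality, $e=0$ and
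$N$ is not generically spanned by an exact form.
\end{lem}

\begin{proof}
We may assume $a<b$. Suppose that $e=0$, and write $N=\sF^{\perp}$,
so that $K_{\sF}\cdot H=a$. If $\sF$ is $p$-closed, then \eqref{2.1}
says that $b<pa$. Otherwise the $p$-th power gives a nonzero linear
map $F^*\sF\to T_X/\sF$, and $b\le pa$.

Suppose that $e\ge1$. By Cartier descent and the choice of $e$, the
canonical connection does not preserve $N$. It thus induces a nonzero
linear map $N\to M^{\vee\vee}\otimes\Omega^1_X$. Since $\Omega^1_X$
is semi-stable, $p^e(b-a)\le(a+b)/2$. Hence $3b\le5a$, and $b<pa$.
\end{proof}

\begin{thm}\label{thm2.3}
Let $X$ be a smooth surface with $K_X\cdot H>0$. Then $B^1_X$ is
stable if and only if \eqref{2.1} holds.
\end{thm}

\begin{proof}
Let $\sF$ be a $p$-closed foliation and $\sE\subset F_*\sO_X$ the
sheaf of functions killed by it. Outside a finite set there are local
coordinates $x,y$ such that $\sE$ has the basis $1,y,\dots,y^{p-1}$.
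There $\sG_{\ell}=(\sF^{\perp})^{\otimes\ell}$ for $\ell<p$, and so
$$\mu(F^*(\sE/\sO_X))=\frac p2\,(K_X-K_{\sF})\cdot H .$$
By \eqref{2.2}, the stability of $B^1_X$ implies \eqref{2.1}.

Conversely, assume \eqref{2.1}, and let $\sO_X\subset\sE\subset
F_*\sO_X$ with $1<\rk\sE<p^2$. Choose a basis $u,v$ of the generic
fibre of $F^{e*}\Omega^1_X$, with $v\in N$ in the case \eqref{2.4}.
Let $\Lambda$ be the set of $(i,j)$ such that the generic fibre of
$F^{e*}\sG_{i+j}$ contains an element
$$u^iv^j+(\text{terms of higher degree in }v).$$
Then $|\Lambda|=\rk\sE$, and $\Lambda$ is closed under lowering
either coordinate by \eqref{2.3}. We claim that
\begin{equation}\label{2.5}
\deg F^*\sE\le\sum_{(i,j)\in\Lambda}(ia+jb).
\end{equation}
In the case \eqref{2.4}, filter $F^{e*}{\rm T}^{\ell}$ by the powers
of $N$. The nonzero graded pieces of $\bigoplus F^{e*}\sG_{\ell}$
embed, outside a finite set, in the sheaves $M^i\otimes N^j$ with
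$(i,j)\in\Lambda$, and \eqref{2.5} follows. In the other case we use
that tensor products of strongly semi-stable sheaves are strongly
semi-stable (\cite{RR}, \cite[Theorem 6.1]{La1}). The quotient ${\rm
T}^{\ell}$ of $(\Omega^1_X)^{\otimes\ell}$ has the same slope $\ell
a$, so it is semi-stable. Thus $\deg\sG_{\ell}\le\ell
a\rk\sG_{\ell}$, which gives \eqref{2.5}.

By Lemma \ref{lem2.2}, $(a,b)=s(1,p)+t(p,1)$ with $s>0$, $t\ge0$ and
$s+t=K_X\cdot H/(p+1)$. Apply Lemma \ref{lem2.1} to $\Lambda$ and to
its transpose. By \eqref{2.5} and \eqref{2.2}, we get
$$\mu(F^*(\sE/\sO_X))\le\frac{p^2}{2}(s+t)=\mu(F^*B^1_X).$$
Equality requires $\Lambda=\{0\}\times\{0,\dots,p-1\}$ and $t=0$.
Then $b=pa$, so $e=0$, and $\sG_1=N$ generically. But $\sG_1$
contains $df$ for every local section $f$ of $\sE$, and some such
$df$ is nonzero. This contradicts Lemma \ref{lem2.2}.
\end{proof}

\begin{cor}\label{cor2.4}
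Let $X$ be a smooth minimal surface of general type. If $B^1_X$ is
stable with respect to $K_X$, then
$$c_1^2(X)\le\frac{(p+1)^2}{p}\,c_2(X).$$
\end{cor}

\begin{proof}
If $\Omega^1_X$ is strongly semi-stable, then $c_1^2\le4c_2$ by
\cite[Theorem 3.2]{La1}. Otherwise \eqref{2.4} and the Hodge index
theorem give
$$4p^{2e}c_2\ge4\,c_1(N)\cdot c_1(M)=p^{2e}K_X^2-(c_1(N)-c_1(M))^2
\ge\frac{4p^{2e}ab}{K_X^2}.$$
Here $a+b=K_X^2$, and $a\le b\le pa$ by Theorem \ref{thm2.3} and
Lemma \ref{lem2.2}. Therefore $ab\ge p\,(K_X^2)^2/(p+1)^2$.
\end{proof}

\begin{rmk}\label{rmk2.5}
Condition \eqref{2.1} holds when $\Omega^1_X$ is semi-stable, so
Theorem \ref{thm2.3} contains the stability statement of
\cite[Corollary 2.5]{Su2}, whose method we have followed. The two
arguments in Lemma \ref{lem2.2} are standard. The study of Chern
numbers through the foliation which destabilizes $T_X$ goes back to
Shepherd-Barron \cite{SB}.
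\end{rmk}

\section{The inseparable models of $X$}

We now allow singular surfaces. Sheaves of forms, foliations and
finite pull-backs of Weil divisors are then taken on the smooth
locus. Theorem \ref{thm2.3} remains valid, as one sees by pulling $H$
back to a resolution. We write $D\ge D'$ if $D-D'$ is linearly
equivalent to an effective Weil divisor, and $Y^{(e)}$ for the
Frobenius twist of $Y$ with function field $k(Y)^{p^e}$.

The $p$-closed foliations $\sF$ on a surface $Y$ correspond
bijectively to the subfields of index $p$ in $k(Y)$ which contain
$k(Y)^p$, that is, to the finite purely inseparable morphisms
$\pi:Y\to Y'$ of degree $p$. One has (\cite{RS}, \cite[Corollary
3.4]{Ek})
\begin{equation}\label{3.1}
\pi^*K_{Y'}\sim K_Y+(p-1)K_{\sF}.
\end{equation}

\begin{lem}\label{lem3.1}
If $\pi':Y\to Y'$ and $\pi'':Y\to Y''$ are the quotients by distinct
$p$-closed foliations $\sF'$ and $\sF''$, then
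$$\pi'^*K_{Y'}+\pi''^*K_{Y''}\ge(p+1)K_Y .$$
\end{lem}

\begin{proof}
The map $\sF'\oplus\sF''\to T_Y$ is injective, so
$K_{\sF'}+K_{\sF''}\ge K_Y$. Now use \eqref{3.1}.
\end{proof}

\begin{lem}\label{lem3.2}
Let $\fK/\fL$ be a purely inseparable extension of degree $p^n$ of
function fields of surfaces, with $\fL\not\subset\fK^p$. There is a
chain
$$\fK=\fK_0\supset\fK_1\supset\dots\supset\fK_n=\fL$$
with steps of degree $p$ such that, for $0<j<n$, the subfields
$\fK_{j+1}$ and $\fK_{j-1}^p$ of $\fK_j$ correspond to distinct
$p$-closed foliations.
\end{lem}

\begin{proof}
Complete an element $t\in\fL\setminus\fK^p$ to a $p$-basis $t,x$ of
$\fK$. For large $m$ we have $\fK=\fK^{p^m}(t,x)=\fL(x)$. Put
$\fK_j=\fL(x^{p^j})$. Both $\fK_{j+1}$ and $\fK_{j-1}^p$ contain
$\fK_j^p$ and have index $p$ in $\fK_j$, and only the first contains
$t$.
\end{proof}

Fix a surface $X$ with a nef and big divisor $H$. Let $\fL$ be a
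finitely generated extension of $k$ inside the perfect closure of
$k(X)$, having the same perfect closure. For large $e$, the
normalization $Y$ of $X^{(e)}$ in $\fL$ does not depend on $e$. We
call $Y$ an \emph{inseparable model} of $X$, or simply a model, and
we identify it with its Frobenius twists. Thus the models are the
surfaces with the same perfection as $X$. The twist of $H$ pulls back
to a divisor $H_Y$ on $Y$, well defined up to a positive multiple,
and we put
$$h(Y)=\frac{K_Y\cdot H_Y}{\sqrt{H_Y^2}},\qquad
\theta=\frac{p+1}{2\sqrt p}>1 .$$
If a resolution of $Y$ is of general type, its canonical divisor is
at least the pull-back of that of its minimal model. The Hodge index
theorem then gives
\begin{equation}\label{3.2}
h(Y)\ge\sqrt{\vol(Y)}\ge1 .
\end{equation}

Call $Y'$ a \emph{neighbour} of $Y$ if it is the quotient by a
$p$-closed foliation $\sF$. This relation is symmetric, and
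\eqref{3.1} gives
\begin{equation}\label{3.3}
h(Y')=\frac{(K_Y+(p-1)K_{\sF})\cdot H_Y}{\sqrt{p\,H_Y^2}} .
\end{equation}
By a \emph{path} we mean a sequence of models $Y_0,Y_1,\dots$ in
which $Y_{j+1}$ is a neighbour of $Y_j$ different from $Y_{j-1}$. Any
two models are joined by a path. Indeed, after a twist, their fields
satisfy $\fL\subset\fK$ and $\fL\not\subset\fK^p$, and Lemma
\ref{lem3.2} applies. Along a path, by Lemma \ref{lem3.1}, the
numbers $h_j=h(Y_j)$ satisfy
\begin{equation}\label{3.4}
h_{j+1}+h_{j-1}\ge2\theta\,h_j .
\end{equation}

\begin{thm}\label{thm3.3}
There is a model $Y$ with $h(Y)>0$ and $B^1_Y$ stable if and only if
$\inf h>0$. This is so if all models have positive volume. When $\inf
h>0$, the following hold.
\begin{enumerate}
\item Exactly one model $X_{\min}$ minimizes $h$.
\item The sheaf $B^1$ is stable on $X_{\min}$ and on at most one
other model, which is a neighbour of $X_{\min}$.
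\item If $\Omega^1_Y$ is semi-stable, then $Y=X_{\min}$.
\end{enumerate}
\end{thm}

\begin{proof}
When $h(Y)>0$, Theorem \ref{thm2.3} and \eqref{3.3} show that
\begin{equation}\label{3.5}
B^1_Y\text{ is stable}\iff\theta\,h(Y')>h(Y)\text{ for all neighbours }Y'.
\end{equation}
Suppose that this holds, and take a path starting at $Y$. By
\eqref{3.4}, we have $h_2>\theta h_1>0$, and by induction $h_j$
increases for $j\ge1$. Hence $\inf h\ge h(Y)/\theta>0$. If all models
have positive volume, then $\inf h\ge1$ by \eqref{3.2}.

Assume now that $\inf h>0$. Start from any model, and move to a
neighbour with smaller $h$ as long as there is one. This produces a
path. If it were infinite, $h_j$ would have a positive limit, contrary
to \eqref{3.4}. Let $X_{\min}$ be its last term. By \eqref{3.3}, the
ratio of the values of $h$ at two neighbours is irrational. So $h$ is
strictly larger at every neighbour of $X_{\min}$, and by \eqref{3.4}
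it increases strictly along every path starting at $X_{\min}$. This
proves (1). It also shows that $X_{\min}$ is the only model without a
neighbour of smaller $h$.

By \eqref{3.5}, $B^1$ is stable on $X_{\min}$. On a path starting at
$X_{\min}$ we have $h_j>(2\theta-1)h_{j-1}>\theta h_{j-1}$ for
$j\ge2$, so $B^1_{Y_j}$ is not stable. By \eqref{3.4}, at most one
neighbour of $X_{\min}$ has $h<\theta\,h(X_{\min})$. This proves (2).
Finally, if $\Omega^1_Y$ is semi-stable, then $2K_{\sF}\cdot H_Y\ge
K_Y\cdot H_Y$ for all $\sF$. Thus $h(Y')\ge\theta\,h(Y)$ for all
neighbours $Y'$, and (3) follows.
\end{proof}

\begin{cor}\label{cor3.4}
If $X$ is inseparably minimal, then $B^1_X$ is stable with respect to
$K_X$, and $c_1^2(X)\le\frac{(p+1)^2}{p}c_2(X)$.
\end{cor}

\begin{proof}
Take $H=K_X$. By \eqref{3.2}, every model satisfies
$h(Y)\ge\sqrt{\vol(X)}=h(X)$. Thus $X=X_{\min}$, and we apply Theorem
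\ref{thm3.3} and Corollary \ref{cor2.4}.
\end{proof}

\begin{rmk}\label{rmk3.5}
The chain of Lemma \ref{lem3.2} is a power tower in the sense of
Grabowski \cite{Gr}, who extends \eqref{3.1} to purely inseparable
morphisms of any exponent. What we need in addition is the convexity
of the canonical class along the chain, given by Lemma \ref{lem3.1}.
\end{rmk}

\section{The Chern ratios of inseparably minimal surfaces}

Let $S$ be a smooth surface. We say that a pair of nef and big
divisors $(A_1,A_2)$ with $A_1^2\le A_2^2$ is \emph{admissible} if
there is an injection
\begin{equation}\label{4.1}
\sO_S(A_1)\oplus\sO_S(A_2)\to\Omega^1_S
\end{equation}
such that, when $A_1^2<A_2^2$, the foliation annihilated by
$\sO_S(A_2)$ is not $p$-closed. Then $K_S\ge A_1+A_2$, so $S$ is of
general type. In the first two lemmas we fix such a pair.

\begin{lem}\label{lem4.1}
The minimal model $X$ of $S$ satisfies
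$$c_1^2(X)\ge(A_1+A_2)^2,\qquad c_2(X)\ge A_1\cdot A_2 .$$
\end{lem}

\begin{proof}
The first inequality holds because $c_1^2(X)$ is the volume of $K_S$.
Let $\sigma:S\to X$ be the contraction. Let $\sO_X(N_2)\subset
\Omega^1_X$ be the saturated subsheaf which agrees generically with
$\sO_S(A_2)$, and put $N_1=K_X-N_2$. Then $c_2(X)\ge N_1\cdot N_2$,
and $N_i\ge\sigma_*A_i$ by \eqref{4.1}. Since $A_i$ is nef, the
negativity lemma gives $\sigma^*\sigma_*A_i\ge A_i$. Hence
$\sigma^*N_i\sim A_i+R+R_i$, with $R,R_1,R_2$ effective and $R_1,R_2$
without common components. Put $\kappa=\sigma^*K_X\sim
A_1+A_2+2R+R_1+R_2$. Then
$$N_1\cdot N_2\ge A_1\cdot A_2+R\cdot(A_1+A_2+R+R_1+R_2)
=A_1\cdot A_2+\kappa\cdot R-R^2 .$$
As $\kappa$ is nef, $0\le\kappa\cdot R\le\kappa^2$. The Hodge index
theorem now gives $R^2\le(\kappa\cdot R)^2/\kappa^2\le\kappa\cdot R$.
\end{proof}

\begin{lem}\label{lem4.2}
Let $f:Y\dashrightarrow S$ be a dominant rational map of surfaces
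which is not of the form $Y\to Y^{(e)}\dashrightarrow S$, with
$e\ge0$ and the second map separable. Then
$$\vol(Y)\ge\deg_s(f)\left((A_1+A_2)^2+\tfrac12A_2^2\right).$$
\end{lem}

\begin{proof}
Let $\fK$ be the separable closure of $k(S)$ in $k(Y)$, and replace
$S$ by a smooth surface over it with function field $\fK$. The pair
stays admissible and its intersection numbers are multiplied by
$\deg_s(f)$. So we may assume that $f$ is purely inseparable. Let $e$
be the least integer with $\fL:=k(Y)^{p^e}\subset\fK$. Then
$\fL\not\subset\fK^p$, and $[\fK:\fL]=p^n$ with $n\ge1$ by the
hypothesis on $f$.

Choose a smooth surface $Z_n$ with function field $\fL$ which maps to
$S^{(n)}$. It has the same volume as $Y$. Let $Z_j$ be its
normalization in the field $\fK_j$ of Lemma \ref{lem3.2}, and
$\kappa_j$ the pull-back of $K_{Z_j}$ to $Z_0$. The surface $Z_0$
maps birationally to $S$, so \eqref{4.1} pulls back to its smooth
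locus. In particular $\kappa_0\ge A_1+A_2$.

Let $\sF$ be the $p$-closed foliation of $Z_0\to Z_1$. If
$A_1^2<A_2^2$, then $\sO(A_2)$ does not annihilate $\sF$. If
$A_1^2=A_2^2$, the same is true after exchanging the indices if
necessary. Thus $K_{\sF}\ge A_2$, and
$\kappa_1-\kappa_0\ge(p-1)A_2$ by \eqref{3.1}. For $0<j<n$, apply
Lemma \ref{lem3.1} to the quotients $Z_{j+1}$ and $Z_{j-1}^{(1)}$ of
$Z_j$. It gives $\kappa_{j+1}+p\kappa_{j-1}\ge(p+1)\kappa_j$, that
is,
$$\kappa_{j+1}-\kappa_j\ge p\,(\kappa_j-\kappa_{j-1}).$$
Hence $\kappa_n\ge A_1+p^nA_2$. The divisor $\kappa_n$ is Cartier of
volume $p^n\vol(Y)$, and $A_1+p^nA_2$ is nef. Therefore
$$\vol(Y)\ge\frac{(A_1+p^nA_2)^2}{p^n}
=(A_1+A_2)^2+(p^n-1)\left(A_2^2-\frac{A_1^2}{p^n}\right),$$
and the last term is at least $A_2^2/2$.
\end{proof}

\begin{thm}\label{thm4.3}
Let $2\le t\le(p+1)^2/p$ and $\epsilon>0$. There is a smooth minimal
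surface $X$ of general type over $k$ with
$$\left|\frac{c_1^2(X)}{c_2(X)}-t\right|<\epsilon$$
such that every dominant rational map of surfaces $f:Y\dashrightarrow
X$ satisfies
\begin{equation}\label{4.2}
\vol(Y)\ge\deg_s(f)\,c_1^2(X).
\end{equation}
The inequality is strict unless $f$ is a power of Frobenius followed
by a separable map. In particular, $X$ is inseparably minimal.
\end{thm}

\begin{proof}
On $Q=\PP^1\times\PP^1$ take divisors $D_1,D_2$ with the following
bidegrees, where $r,s$ are positive integers:
\begin{enumerate}
\item[(I)] $(r,s)$ and $(s,r)$, or
\item[(II)] $(r,r)$ and $(ps,ps)$, with $s<r\le ps$.
\end{enumerate}
The ratio $(D_1+D_2)^2/(D_1\cdot D_2)$ equals $2+4rs/(r^2+s^2)$ in
case (I). It equals $(1+\lambda)^2/\lambda$, with $\lambda=ps/r$, in
case (II). These values are dense in $[2,4]$ and in $[4,(p+1)^2/p]$
respectively, so we may assume that $t$ is one of them.

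We claim that there is a constant $c$ with the following property.
For infinitely many integers $q$ there is a smooth surface $S$,
generically finite over $Q$, on which the pull-backs $A_i$ of
$(q-c)D_i$ form an admissible pair and
\begin{equation}\label{4.3}
12\chi(\sO_S)\le(A_1+A_2)^2+A_1\cdot A_2+O(q).
\end{equation}
Let $X$ be the minimal model of $S$. Noether's formula, Lemma
\ref{lem4.1} and \eqref{4.3} give
$$c_1^2(X)=(A_1+A_2)^2+O(q),\qquad c_2(X)=A_1\cdot A_2+O(q).$$
All the numbers $A_i\cdot A_j$ are at least $(q-c)^2$. So
$c_1^2(X)/c_2(X)$ tends to $t$, and
$c_1^2(X)<(A_1+A_2)^2+\frac12A_2^2$ for large $q$. If $f$ is a power
of Frobenius followed by a separable map, then \eqref{4.2} follows
from the ramification formula. Otherwise it holds strictly by Lemma
\ref{lem4.2}. It remains to prove the claim, which is done in the
next two lemmas.
\end{proof}

Let $W$ be the group $\mathbb G_a^2$ in case (I), and the group of
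Witt vectors of length two in case (II). As a variety, $W$ is the
affine plane with coordinates $(z_0,z_1)$. A basis of its invariant
forms is
$$\omega_1=dz_0,\qquad \omega_2=
\begin{cases}dz_1&\text{in case (I)},\\
dz_1+z_0^{p-1}dz_0&\text{in case (II)}.\end{cases}$$
In case (II), the foliation annihilated by $\omega_2$ is not
$p$-closed, because
\begin{equation}\label{4.4}
(\partial_{z_0}-z_0^{p-1}\partial_{z_1})^p=\partial_{z_1}.
\end{equation}
We keep the names $D_i$ and $\omega_i$ for their pull-backs.

\begin{lem}\label{lem4.4}
There are a smooth surface $P$ generically finite over $Q$, a curve
$\Delta\subset P$, and a finite Galois cover $\rho:\sX\to W\times P$,
all defined over a finite field, such that
\begin{enumerate}
\item $\rho$ is \'etale outside $W\times\Delta$;
\item the projection $\pi:\sX\to P$ is smooth;
\item $\Omega^1_{\sX/P}\cong\pi^*E$, where
$E=\sO_P(D_1)\oplus\sO_P(D_2)$, and the two summands are generically
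spanned by $\omega_1$ and $\omega_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We make all choices over $\overline{\mathbb F}_p$. Let $\sW\to Q$ be
the total space of $\sO(-D_1)\oplus\sO(-D_2)$, with fibre coordinates
$(x,y)$. We first define a morphism $\Psi:\sW\to W\times Q$ over $Q$.
In case (I), choose sections $a_i$ of $\sO(p^iD_1)$ and $b_i$ of
$\sO(p^iD_2)$ for $i=0,1,2$, and put
$$\psi(x)=\sum_{i=0}^2a_ix^{p^i},\qquad
\Psi(x,y)=\Big(\psi(x),\ \sum_{i=0}^2b_iy^{p^i}\Big).$$
In case (II), write $D_2\sim pL$. Choose sections $a_i$ of
$\sO(p^iD_1-L)$ and $b_i$ of $\sO(p^iL)$, define $\psi$ by the same
formula, and put
$$\Psi(x,y)=\sum_{i=0}^2\big(b_i\psi(x)^{p^i},\ b_i^p\,y^{p^i}\big),$$
the sum being taken in the group $W$. All these line bundles are very
ample. So we may take the $a_i$ nonzero and without common zeros, and
likewise the $b_i$.

On every fibre, $\Psi$ is an isogeny. This is clear in case (I). In
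case (II), identify the fibre with the group $\{(x,z)\in\mathbb
G_a\times W:\psi(x)=z_0\}$. Its projection to $W$ is an isogeny, since
$\psi\ne0$. The map $\Psi$ is this projection followed by the
endomorphism $z\mapsto\sum_i(b_iz_0^{p^i},b_i^pz_1^{p^i})$ of $W$,
whose terms are Teichm\"uller multiples of powers of Frobenius. This
endomorphism induces nonzero additive polynomials on the subgroup
$\mathbb G_a$ and on the quotient $\mathbb G_a$, so it is also an
isogeny. Therefore $\Psi$ is quasi-finite and surjective.

Pull-back of invariant forms is additive in the homomorphism, and the
terms with $i>0$ have zero differential. In $\Omega^1_{\sW/Q}$ we thus
have
\begin{align*}
\Psi^*\omega_1&=a_0\,dx,&\Psi^*\omega_2&=b_0\,dy&&\text{in case (I)},\\
\Psi^*\omega_1&=a_0b_0\,dx,&\Psi^*\omega_2&=b_0^p\,(dy+a_0\psi(x)^{p-1}dx)
&&\text{in case (II)}.
\end{align*}
Let $(\delta_1,\delta_2)$ be $(a_0,b_0)$ in case (I) and
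$(a_0b_0,b_0^p)$ in case (II). Then $\delta_i$ is a section of
$\sO(D_i)$, and
\begin{equation}\label{4.5}
\omega_1/\delta_1,\ \omega_2/\delta_2\quad
\text{is a local basis of the relative forms.}
\end{equation}
In particular $\Psi$ is \'etale where $a_0b_0\ne0$.

Over a finite extension of $k(Q)$, the generic kernel of $\Psi$
becomes a constant group $G$. Let $P\to Q$ be a smooth surface with
this function field, and let $\Delta\subset P$ be the curve
$a_0b_0=0$. The function field of $\sW_P=\sW\times_QP$ is Galois over
that of $W\times P$, with group $G$. Let $\sX$ be the normalization
of $W\times P$ in it. By Zariski's main theorem, $\sW_P$ is an open
subset of $\sX$. It meets every fibre of $\rho$, because $\Psi$ is
surjective, and $G$ acts transitively on these fibres. Hence
$$\sX=\bigcup_{g\in G}g(\sW_P).$$
Properties (1) and (2) follow, as they hold on $\sW_P$. The forms in
\eqref{4.5} come from $W\times P$, so they are $G$-invariant. Thus
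\eqref{4.5} holds on the whole of $\sX$, which is (3).
\end{proof}

\begin{lem}\label{lem4.5}
The surfaces $S$ required in the proof of Theorem \ref{thm4.3} exist.
\end{lem}

\begin{proof}
\emph{Data independent of $q$.} Embed $W$ in $\PP^2$ as the
complement of a line $\ell$. Let $\overline{\sX}$ be the normalization
of $\PP^2\times P$ in $k(\sX)$, and $\sV$ the direct image of
$\sO_{\overline{\sX}}$ on $\PP^2\times P$. Being reflexive on a smooth
fourfold, $\sV$ is locally free outside a closed set $\Sigma$ of
dimension at most one. By Lemma \ref{lem4.4}(1), its discriminant
divisor is supported on $(\ell\times P)\cup(\PP^2\times\Delta)$.
Choose an integer $c_0$ at least the multiplicity of $\ell\times P$
in this divisor, and so large that the isomorphism of Lemma
\ref{lem4.4}(3) extends to a homomorphism
\begin{equation}\label{4.6}
\pi^*E\otimes\sO(-c_0\ell)\to\Omega^1_{\overline{\sX}/P}.
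\end{equation}
Let $H$ be a very ample divisor on $P$ defined over a finite field.
As the $D_i$ are big, there is an integer $c$ with $cD_i\ge c_0H$ for
$i=1,2$. A general linear projection gives a finite morphism
$\xi_0:P\to\PP^2$, with $\xi_0^*\ell\sim H$, which is \'etale at the
generic points of $\Delta$.

\emph{Construction of $S$.} Let $q$ run through the powers of $p$ for
which $P$, $\Delta$, $D_i$, $H$ and $\sV$ are defined over $\mathbb
F_q$. Let $F_q:P\to P$ be the corresponding $k$-linear Frobenius
endomorphism. For each $q$ choose a general $\gamma\in{\rm
PGL}_3(k)$, and put
$$\xi=\gamma\circ\xi_0,\qquad C=\xi^*\ell,\qquad
\iota=(\xi,F_q):P\to\PP^2\times P .$$
Then $C$ and $\Delta$ have no common component. Moreover $\iota(P)$
misses $\Sigma$: since $F_q$ is bijective, passing through a given
point of $\Sigma$ is a condition of codimension two on $\gamma$.
Hence $\sV_q=\iota^*\sV$ is a locally free algebra, and
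$$Z=\operatorname{Spec}\sV_q=P\times_{\PP^2\times P}\overline{\sX}$$
is an \'etale $G$-torsor over $P\setminus(C\cup\Delta)$. Let
$\operatorname{Spec}\sA$ be the normalization of $Z$. We take for $S$
a resolution of one of its connected components, and write $\tau:S\to
P$ for the projection. It is separable, of degree $d\le|G|$.

\emph{Admissibility.} The composite of $g:S\to\overline{\sX}$ with
$\pi$ is $F_q\circ\tau$, which has zero differential. So $dg$ factors
through a map $g^*\Omega^1_{\overline{\sX}/P}\to\Omega^1_S$. Together
with \eqref{4.6} this gives
$$\bigoplus_{i=1}^2\tau^*\sO_P((q-c)D_i)\subset
\bigoplus_{i=1}^2\tau^*\sO_P(qD_i-c_0H)\longrightarrow\Omega^1_S .$$
Generically, the images of the summands are spanned by the pull-backs
of $\omega_1$ and $\omega_2$ under the separable map $\xi\circ\tau$.
Thus the map is injective. For $q>c$ the divisors
$A_i=(q-c)\tau^*D_i$ are nef and big. We have $A_1^2=A_2^2$ in case
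(I) and $A_1^2\le A_2^2$ in case (II). By \eqref{4.4}, the pair is
admissible.

\emph{The Euler characteristic of $\sV_q$.} In the rational Chow ring
of $\PP^2\times P$, write ${\rm
ch}(\sV)=\alpha_0+\ell\alpha_1+\ell^2\alpha_2$, with $\alpha_i$ coming
from $P$. The restriction to $W\times P$ is $\alpha_0$. Apply the
Grothendieck--Riemann--Roch theorem to the finite morphism $\rho$ of
smooth quasi-projective varieties. By Lemma \ref{lem4.4}, we have
${\rm td}(\sX)=\pi^*({\rm td}(E^{\vee})\,{\rm td}(P))$, and so
$\alpha_0=|G|\,{\rm td}(E^{\vee})$. Now ${\rm ch}(\sV_q)=\sum
H^iF_q^*\alpha_i$, and $F_q^*$ multiplies the codimension $j$ part of
$\alpha_i$ by $q^j$. Riemann--Roch on $P$ yields
\begin{equation}\label{4.7}
12\chi(\sV_q)=|G|\,q^2\big((D_1+D_2)^2+D_1\cdot D_2\big)+O(q),
\end{equation}
with intersection numbers taken on $P$.

\emph{The effect of normalization.} Let $U\subset P\setminus C$ be
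the open set where $\xi$ is \'etale. Then $U\times_W\sX$ is \'etale
over $\sX$, hence smooth over $P$ by means of $\pi$. Inside it,
$Z|_U$ is the locus where $\pi$ agrees with $F_q\circ{\rm pr}_U$. The
first map has surjective differential and the second has zero
differential, so $Z|_U$ is smooth. Since $U$ contains the generic
points of $\Delta$, we get $\sA=\sV_q$ at all points of codimension
one outside $C$. At the generic points of $C$, the discriminant of
$\sV_q$ divides a local equation of $c_0C$, and it multiplies $\sA$
into $\sV_q$. As $\sV_q$ is locally free, it follows that
$$\sV_q\subset\sA\subset\sV_q(c_0C).$$
The sheaf $\sA/\sV_q$ is supported on a curve, so
$$\chi(\sA)\le\chi(\sV_q)+h^0\big(\sV_q(c_0C)/\sV_q\big).$$

To bound the last term, put $\sM=\sO(\ell)\boxtimes\sO(H)$ and fix,
independently of $q$, a surjection $(\sM^{-m})^{\oplus\nu}\to
\sV^{\vee}$ with $m>0$. Its dual makes $\sV_q$ a subbundle of
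$\sO_P(m_qH)^{\oplus\nu}$, where $m_q=m(q+1)$. For large $q$ we have
$H^1(P,\sO_P(m_qH))=0$, and then
$$h^0\big(\sV_q(c_0C)/\sV_q\big)\le
\nu\,\big(h^0((m_q+c_0)H)-h^0(m_qH)\big)=O(q).$$

Finally, $G$ permutes the $|G|/d$ components of
$\operatorname{Spec}\sA$ transitively, and resolving a normal surface
does not increase $\chi(\sO)$. Hence
$$\chi(\sO_S)\le\frac{d}{|G|}\chi(\sA)\le\frac{d}{|G|}\chi(\sV_q)+O(q).$$
Since $A_i\cdot A_j=d\,(q-c)^2D_i\cdot D_j$, the estimate \eqref{4.3}
follows from \eqref{4.7}.
\end{proof}

\begin{cor}\label{cor4.6}
The supremum of $c_1^2/c_2$ over inseparably minimal surfaces is
$(p+1)^2/p$. For every $t$ with $0<t<(p+1)^2/p$ there is a smooth
surface $X$ of general type with the following property: if $Y$ is any
smooth surface with the same perfection as $X$, then the minimal model
of $Y$ satisfies $c_1^2>t\,c_2$.
\end{cor}

\begin{proof}
The first statement combines Theorem \ref{thm4.3} and Corollary
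\ref{cor3.4}. For the second, take $X$ inseparably minimal with
$c_1^2(X)>t\,c_2(X)$. The number $c_2$ is the \'etale Euler
characteristic, so $c_2(Y)=c_2(X)$. The minimal model of $Y$ therefore
has $c_2\le c_2(X)$ and $c_1^2=\vol(Y)\ge c_1^2(X)$.
\end{proof}

\begin{rmk}\label{rmk4.7}
Families of additive polynomials whose coefficients have no common
zero also occur as generalized Drinfeld modules (cf. \cite{Pi}). The
transversality argument for the smoothness of $Z|_U$ is the one used
for Deligne--Lusztig varieties \cite{DL}. We do not know whether the
ratio $(p+1)^2/p$ is attained by an inseparably minimal surface.
\end{rmk}

\begin{thebibliography}{GSZ}

\bibitem[CU]{CU} R. Codorniu and G. Urz\'ua, Chern slopes of surfaces
of general type in positive characteristic, arXiv:1509.05260.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, Representations of
reductive groups over finite fields, Ann. of Math. {\bf 103} (1976),
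103--161.

\bibitem[Ea]{Ea} R. W. Easton, Surfaces violating
Bogomolov--Miyaoka--Yau in positive characteristic, Proc. Amer. Math.
Soc. {\bf 136} (2008), 2271--2278.

\bibitem[Ek]{Ek} T. Ekedahl, Foliations and inseparable morphisms,
Proc. Sympos. Pure Math. {\bf 46}, Part 2 (1987), 139--149.

\bibitem[Gr]{Gr} P. Grabowski, Power towers: purely inseparable Galois
theory and foliations in positive characteristic, arXiv:2510.06058.

\bibitem[GSZ]{GSZ} Y. Gu, X. Sun and M. Zhou, Slope inequalities and a
Miyaoka--Yau type inequality, J. Eur. Math. Soc. {\bf 25} (2023),
611--632.

\bibitem[Jo]{Jo} K. Joshi, Crystalline aspects of geography of low
dimensional varieties I: numerology, arXiv:1403.6402.

\bibitem[KS]{KS} Y. Kitadai and H. Sumihiro, Canonical filtrations and
stability of direct images by Frobenius morphisms II, Hiroshima Math.
J. {\bf 38} (2008), 243--261.

\bibitem[La1]{La1} A. Langer, Semistable sheaves in positive
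characteristic, Ann. of Math. {\bf 159} (2004), 251--276.

\bibitem[La2]{La2} A. Langer, Bogomolov's inequality for Higgs sheaves
in positive characteristic, Invent. Math. {\bf 199} (2015), 889--920.

\bibitem[Pi]{Pi} R. Pink, Compactification of Drinfeld modular
varieties and Drinfeld modular forms of arbitrary rank, Manuscripta
Math. {\bf 140} (2013), 333--361.

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, Some remarks on the
instability flag, T\^ohoku Math. J. {\bf 36} (1984), 269--291.

\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, Inseparable
morphisms of algebraic surfaces, Math. USSR Izv. {\bf 10} (1976),
1205--1237.

\bibitem[SB]{SB} N. I. Shepherd-Barron, Geography for surfaces of
general type in positive characteristic, Invent. Math. {\bf 106}
(1991), 263--274.

\bibitem[Su1]{Su1} X. Sun, Direct images of bundles under Frobenius
morphism, Invent. Math. {\bf 173} (2008), 427--447.

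\bibitem[Su2]{Su2} X. Sun, Stability of sheaves of locally closed and
exact forms, arXiv:0905.2011.

\bibitem[Sz]{Sz} L. Szpiro, Sur le th\'eor\`eme de rigidit\'e de
Parsin et Arakelov, Ast\'erisque {\bf 64} (1979), 169--202.

\end{thebibliography}

\end{document}
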